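\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Next}{\operatorname{Next}}
\newcommand{\din}{\operatorname{in}}
\newcommand{\dout}{\operatorname{out}}
\newcommand{\entry}{\operatorname{entry}}
\newcommand{\exit}{\operatorname{exit}}

\title{Link Distance Queries in Near-Linear Space\\ (between any two points of a simple polygon)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The link distance between two points of a simple polygon is the smallest number of segments in a path that joins them inside the polygon. We study how to preprocess a polygon with $n$ vertices so that the exact link distance between two query points can be found quickly. Linear space suffices if one point is fixed or an additive error is allowed. For exact two-point queries in logarithmic time, the best known structure takes $\Oh(n^3)$ space [Arkin, Mitchell, Suri, SODA 1992], and finding the smallest possible size is a long-standing open problem.

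We settle this problem up to one logarithmic factor. We describe a deterministic structure of size $\Oh(n\log n)$, built in $\Oh(n\log^3 n)$ time, that returns the exact link distance in $\Oh(\log n)$ time and an optimal path in constant additional time per link. The approach comes from dynamic interval scheduling: we arrange the choices of a greedy algorithm in a tree and jump over whole parts of that tree.
\end{abstract}

\section{Introduction}

The \textsc{Minimum-Link Path} problem is a classical geometric problem with a greedy solution. We are given a simple polygon $P$ with $n$ vertices and two points $p,q\in P$. We want a polygonal path from $p$ to $q$ inside $P$ with as few segments, called links, as possible. This number is the \emph{link distance} $L(p,q)$. The greedy algorithm considers the region visible from $p$, finds the chord, called a window, that separates this region from $q$, and continues from the window. It can be implemented in linear time in a triangulated polygon~\cite{suri86}. Link distance is the natural cost when going straight is cheap and turning is expensive, as in robot motion or in placing relays along lines of sight. See~\cite{msd} for a survey.

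Often the polygon is fixed and we need distances between many pairs of points. We would then like a structure of nearly linear size with logarithmic query time. Such structures have long been known for the Euclidean shortest path distance~\cite{gh}, and for the rectilinear link distance in rectilinear polygons~\cite{deberg,schuierer}.

This leads to the \textsc{Link Distance Queries} (LDQ) problem: preprocess $P$ so that $L(p,q)$ can be reported for any two points $p,q\in P$. The difficulty is that an optimal path need not turn at vertices of $P$. Moving $p$ slightly may move every window on the way to $q$, and the answer depends on the exact position of the last one. Mitchell~\cite{mitchell} lists the smallest size of a structure for LDQ with logarithmic query time as an open problem.

\subsection{Previous work}

Suri~\cite{suri90} introduced the window partition, which divides $P$ according to the link distance from a fixed source. It has linear size and answers queries from that source in $\Oh(\log n)$ time. Its dual tree also gives the distance between two arbitrary points up to an additive constant.

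Arkin, Mitchell and Suri~\cite{ams} solved LDQ exactly with $\Oh(\log n)$ query time, using $\Oh(n^3)$ space and preprocessing time. Chiang and Tamassia~\cite{ct} obtained logarithmic time for queries between two convex polygons, also in cubic space. To the best of our knowledge, the cubic bound has not been improved.

The dependence of a window on the previous one is described by a piecewise fractional linear function. Such functions were used by Aggarwal et al.~\cite{aggarwal} for nested convex polygons, and they underlie the structure of~\cite{ams}. Chandru et al.~\cite{chandru} composed them to find a minimum-link path in parallel.

\subsection{Our contribution}

We reduce the space from cubic to nearly linear and keep the query time.

\begin{theorem}\label{thm:main}
There is a deterministic structure for LDQ that takes $\Oh(n\log n)$ space, can be built in $\Oh(n\log^3 n)$ time, and returns $L(p,q)$ in $\Oh(\log n)$ worst-case time. It also returns a minimum-link path in $\Oh(\log n+L(p,q))$ time.
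\end{theorem}

The space is within a factor of $\Oh(\log n)$ of the size of the input. We do not know whether this factor can be removed.

Like the earlier work, we use the real RAM; see~\cite{ks} for the bit complexity of minimum-link paths. The polygon is closed, so links may touch its boundary. We make the usual assumption that no three vertices of $P$ are collinear. The query points are arbitrary, and links passing through vertices are handled exactly.

\subsection{Techniques and ideas}

Our starting point is the structure of Gawrychowski and Pokorski~\cite{gp} for dynamic interval scheduling. They arrange the choices of a greedy algorithm in a \emph{greedy tree} and split the input into parts. For each part they precompute the exit that the algorithm reaches when resumed from a given entry. Only \emph{internal} steps, which fit in one part, are precomputed, and the few \emph{external} steps are performed one at a time. They also exploit the monotonicity of the greedy choice, by which the predecessors of a choice form a contiguous range. To carry this plan over to LDQ we have to deal with three obstacles.

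First, the greedy algorithm now depends on its target, which is a part of the query. We fix one target $r$ and run the algorithm towards $r$ from both $p$ and $q$. We prove that both runs are also optimal for joining $p$ with $q$, until they are within seven links of each other. The remaining links are found directly.

Second, there is a continuum of states. A state is a vertex together with a direction, and we show that the states form a tree order on which the greedy step is monotone. The preimage of a range of states along a path is therefore a range. Consequently, the numbers of pieces add up, instead of multiplying, when we compose steps.

Third, even one step can be too complex to store, because windows coming from many branches of $P$ may sweep over the same long stretch of the boundary. We store a step explicitly only if it stays on one heavy path~\cite{st} of the greedy tree. For an external step we store a sample, and finish by shooting a ray at a short piece of the boundary. The time for this is the logarithm of a ratio of subtree weights, so it telescopes over the query. Fractional cascading~\cite{cg}, applied through the monotone maps, does the same for all other searches.

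\section{The greedy algorithm with a fixed target}\label{sec:greedy}

Two points \emph{see} each other if the segment between them lies in $P$. We set $L(p,p)=0$, and $L(X,y)=\min_{z\in X}L(z,y)$ for $X\subseteq P$. Let $\pi(y,z)$ be the Euclidean shortest path from $y$ to $z$ in $P$. A turn of a path is \emph{taut} if it is made at a reflex vertex and the angle between its two segments, measured inside $P$, exceeds $180^\circ$. Going straight through a vertex is not a turn. We use the following standard properties of shortest paths in a simple polygon, see~\cite{lp,ghlst}.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(S1)] The path $\pi(y,z)$ is unique and polygonal. A polygonal path in $P$ is shortest if and only if all its turns are taut.
\item[(S2)] A shortest path meets a segment contained in $P$ in a connected set.
\item[(S3)] For a vertex $a$, the direction $\din_a(z)$ in which $\pi(z,a)$ arrives at $a$ is continuous in $z\in P\setminus\{a\}$.
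\item[(S4)] If $c$ sees both $y$ and $z$, then $\pi(y,z)$ lies in the triangle $ycz$.
\end{itemize}
Throughout this section, the target $r$ is an arbitrary point of $P$.

\subsection{States}

For a reflex vertex $a\ne r$, let $\dout(a)$ be the direction in which $\pi(a,r)$ leaves $a$. Let $U_a$ be the set of directions $u$ such that arriving at $a$ in direction $u$ and leaving in direction $\dout(a)$ is a taut turn. The path $\pi(a,r)$ divides the interior angle at $a$ into two angles, at most one of which exceeds $180^\circ$. Hence $U_a$ is either empty or a half-open arc shorter than $180^\circ$. It starts with the direction of an edge of $P$ entering $a$ and ends just before $\dout(a)$, and we order it in this way. All its directions give turns to the same side.

\begin{definition}
A \emph{state} is either the symbol $\top$ or a pair $(a,u)$ with $u\in U_a$. We call $a$ its \emph{pivot}. The state $\sigma(z)$ of a point $z$ is $\top$ if $z$ sees $r$. Otherwise it is $(a,\din_a(z))$, where $a$ is the first turn of $\pi(z,r)$.

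The \emph{route} of $\top$ consists of $\top$ alone. The route of $(a,u)$ consists of the states $(a,u')$ with $u'$ not earlier than $u$, followed by the route of $\sigma(a)$. We write $s\preceq t$ if $t$ lies on the route of $s$.
\end{definition}

The route of $\sigma(z)$ lists the headings of a vehicle that follows $\pi(z,r)$ and rotates in place at each turn. If $s\preceq t$, the route of $t$ is a suffix of the route of $s$. The routes of any two states $s,t$ have a first common state, their \emph{join} $s\vee t$. If the routes share no pivot, the join is $\top$. Otherwise it lies at their first common pivot and has the later of the two directions in which they enter it. Note also that $\sigma(z)\preceq\sigma(z')$ whenever $z'$ lies on $\pi(z,r)$.

The \emph{region} of a state $s$ is $D(s)=\{z:\sigma(z)\preceq s\}$, and its \emph{tail} is $F(s)=\{z:\sigma(z)=s\}$. For $s=(a,u)$, property (S1) gives
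\begin{align*}
D(s)&=\{z\ne a:\ \din_a(z)\in U_a\text{ and }\din_a(z)\text{ is not later than }u\},\\
F(s)&=\{z=a-\lambda u:\ \lambda>0\text{ and }z\text{ sees }a\}.
\end{align*}
Thus $F(s)$ is non-empty, and $\overline F(s)=F(s)\cup\{a\}$ is a segment in $P$.

\begin{lemma}\label{lem:tail}
For $s\neq\top$, every path in $P$ from a point of $D(s)$ to a point outside $D(s)$ meets $\overline F(s)$.
\end{lemma}
\begin{proof}
Let $s=(a,u)$. We show that membership in $D(s)$ is locally constant at every $z\notin\overline F(s)$. The possible values of $\din_a$ form an arc shorter than $360^\circ$, and $U_a$ is an initial part of it. So if $\din_a(z)\ne u$, the claim follows from (S3).

If $\din_a(z)=u$, then $z$ does not see $a$, and $\pi(z,a)$ turns at some vertex $v$. By (S3), for $z'$ close to $z$ the concatenation of $\pi(z',v)$ and $\pi(v,a)$ still has a taut turn at $v$. By (S1) it equals $\pi(z',a)$, and so $\din_a(z')=u$.
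\end{proof}

\begin{lemma}\label{lem:segment}
Let $xy$ be a segment in $P$ and let $t=\sigma(x)\vee\sigma(y)$. Then $xy$ lies in $D(t)$ and meets $F(t)$.
\end{lemma}
\begin{proof}
Suppose that $z\in xy$ is outside $D(t)$. Then $t\ne\top$; let $b$ be its pivot. By Lemma~\ref{lem:tail}, both $xz$ and $zy$ meet the convex set $\overline F(t)$. Hence $z\in\overline F(t)\setminus D(t)=\{b\}$. Now $\din_b(x)$ and $\din_b(y)$ are opposite directions in $U_b$, which is impossible.

For the second claim we may assume $\sigma(x)\prec t$. On the route of $\sigma(x)$, choose states $t_k=(c,u_k)\prec t$ with a common pivot that approach $t$. Their directions converge to some $u$, and either $t=(c,u)$, or $u=\dout(c)$ and $t=\sigma(c)$. We have $x\in D(t_k)$ and $y\notin D(t_k)$, so $xy$ meets $\overline F(t_k)$. By compactness, $xy$ contains a point $z=c-\lambda u$ with $\lambda\ge0$ that sees $c$.

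If $u=\dout(c)$, then $\pi(z,r)$ starts at $c$ or goes straight through it, so $\sigma(z)=\sigma(c)=t$. If $t=(c,u)$, then $z\ne c$ by the first claim, and again $z\in F(t)$.
\end{proof}

\subsection{Windows}

For a state $s=(a,u)$, the ray from $a$ in direction $u$ starts into the interior of $P$. We call $s$ \emph{generic} if this ray contains no other vertex. In that case, let $x(s)$ be the first point of $\partial P$ on the ray after $a$. It lies in the interior of an edge that is not parallel to $u$.

For any $s\ne\top$, let $s_\epsilon\succ s$ be obtained by rotating $u$ by an angle $\epsilon$ towards $\dout(a)$. For all small $\epsilon>0$, these states are generic and their rays hit the same edge, the \emph{hit edge} of $s$. The line of this edge does not contain $a$. We set $x(s)=\lim_{\epsilon\to0}x(s_\epsilon)$, which agrees with the above for generic $s$.

\begin{definition}
The \emph{window} $W(s)$ of $s=(a,u)$ is the segment from $a$ to $x(s)$. The \emph{next state} is $\Next(s)=\sigma(a)\vee\sigma(x(s))$. We also set $\Next(\top)=\top$.
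\end{definition}

Every point of $F(s)$ sees the whole of $W(s)$. By Lemma~\ref{lem:segment},
\begin{equation}\label{eq:window}
W(s)\subseteq D(\Next(s))\qquad\text{and}\qquad W(s)\cap F(\Next(s))\ne\emptyset .
\end{equation}

\begin{lemma}\label{lem:window}
Let $s\ne\top$ and let a point $z\in D(s)$ see $y$. Then every path in $P$ from $y$ to $r$ meets $W(s)$.
\end{lemma}
\begin{proof}
It is enough to consider generic states. Indeed, $D(s)\subseteq D(s_\epsilon)$, and a path that meets $W(s_\epsilon)$ for all small $\epsilon$ also meets $W(s)$.

Let $s=(a,u)$ be generic, and assume by symmetry that the turn at $a$ is to the left. Let $\Lambda$ be the line through $a$ directed by $u$. The set $P\setminus W(s)$ has two components. We call the one adjacent to the left side of $W(s)$ the \emph{front}, and the other one the \emph{back}. The path $\pi(a,r)$ leaves $a$ into the front, and the shortest path from any point of $D(s)$ arrives at $a$ from the back. By (S2), these paths meet $W(s)$ only at $a$. So $r$ is in the front and $D(s)$ is in the back. It remains to show that $y$ is not in the front.

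Suppose it is. Then $zy$ meets $W(s)$ at some point $c$. The maximal segment of $\Lambda$ in $P$ through $c$ is $F(s)\cup W(s)$, and it avoids the front. So $zy$ crosses $\Lambda$ at $c$, passing from the back to the front.

If $c=a$, the direction of $zy$ is in $U_a$ and earlier than $u$. Such a segment leaves $a$ into the back, a contradiction. If $c\ne a$, then near $c$ the back lies to the right of $\Lambda$, so $z$ is strictly to the right of $\Lambda$. By (S4), $\pi(z,a)$ lies in the triangle $zca$. It thus reaches $a$ from strictly to the right of $\Lambda$, or along $W(s)$. However, $z\in D(s)$ means that it reaches $a$ from strictly to the left of $\Lambda$, or along $F(s)$.
\end{proof}

We have $s\prec\sigma(a)\preceq\Next(s)$ for $s=(a,u)$, so iterating $\Next$ eventually gives $\top$. The \emph{level} $\ell(s)$ is the smallest $k$ with $\Next^k(s)=\top$.

\begin{corollary}\label{cor:greedy}
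If $s\preceq t$ then $\Next(s)\preceq\Next(t)$. For every $z\ne r$ we have $L(z,r)=\ell(\sigma(z))+1$.
\end{corollary}
\begin{proof}
If a point of $D(t)$ sees $y$, then $\sigma(y)\preceq\Next(t)$. This is trivial for $t=\top$, and otherwise $\pi(y,r)$ meets $W(t)\subseteq D(\Next(t))$. On the other hand, by~\eqref{eq:window}, every point of $F(s)$ sees a point with state $\Next(s)$. As $F(s)\subseteq D(t)$, the first claim follows.

By induction, all points reachable from $z$ with at most $k$ links have states $\preceq\Next^k(\sigma(z))$, and one of them has exactly this state. So one of them sees $r$ if and only if $k\ge\ell(\sigma(z))$.
\end{proof}

To report paths we need a point of $W(s)\cap F(\Next(s))$, which we call the \emph{bend} after $s=(a,u)$. If $\Next(s)=(b,v)$, it lies on the line through $b$ in direction $v$. If $\Next(s)=\top$ and $a$ sees $r$, we take $a$. In the remaining case, the proof of Lemma~\ref{lem:segment} gives a bend on the line through $r$ and the last turn $b$ of $\pi(a,r)$. In both cases the line through $b$ differs from the line of $W(s)$, as otherwise $a$ would see $b$ along it and we would have $\dout(a)=\pm u$. The bend is thus the intersection of two known lines.

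\subsection{Changing the target}

A greedy step towards $r$ is also optimal for every other target that is far enough.

\begin{lemma}\label{lem:target}
Let $\sigma(z)=s$ and $\sigma(z')=\Next(s)$. If $y\notin D(\Next^2(s))$, then $L(z,y)=1+L(z',y)$.
\end{lemma}
\begin{proof}
Consider any state $t$ with $y\notin D(\Next(t))$; in particular $t\ne\top$. We claim that
\begin{equation}\label{eq:best}
L(v,y)\ge 1+L(W(t),y)\quad\text{for all }v\in D(t),\quad\text{with equality for }v\in F(t).
\end{equation}
Take a minimum-link path from $v$ to $y$, remove its first link, and append $\pi(y,r)$. By Lemma~\ref{lem:window}, the result meets $W(t)$. The appended part avoids $D(\Next(t))\supseteq W(t)$, so the part before it meets $W(t)$. This proves the inequality. Equality holds on $F(t)$ because its points see all of $W(t)$.

For $t=s$, \eqref{eq:best} gives $L(z,y)=1+L(W(s),y)$. For $t=\Next(s)$, it says that every point of $F(t)$ minimizes $L(\cdot,y)$ over $D(t)$. By~\eqref{eq:window}, we get $L(W(s),y)=L(z',y)$.
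\end{proof}

\section{Link distance between two query points}

From now on, $r$ is a fixed vertex of $P$. Most of this section is devoted to resuming the greedy algorithm from an arbitrary state.

\begin{theorem}\label{thm:jump}
There is a structure of size $\Oh(n\log n)$ that, given a state $s$ and $0\le k<\ell(s)$, returns $\Next^k(s)$ in $\Oh(\log n)$ time. It can list all the intermediate states in $\Oh(\log n+k)$ time.
\end{theorem}

We derive the query algorithm from it in Section~\ref{sec:query}, and describe the preprocessing in Appendix~\ref{app:build}. We use the following tools. Each takes linear space and can be built in $\Oh(n\log n)$ time.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(T1)] \emph{Shortest path queries}~\cite{gh,hershberger}. Given $y,z\in P$, we get in $\Oh(\log n)$ time a search tree of height $\Oh(\log n)$ representing the edges of $\pi(y,z)$ in order.
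\item[(T2)] \emph{Ray shooting}~\cite{hs}. A simple polygon with $n$ edges has a Steiner triangulation in which the first edge hit by a ray is found in $\Oh(\log n)$ time, by locating the origin and walking along the ray.
\item[(T3)] \emph{The shortest path map}~\cite{ghlst}. There are $\Oh(n)$ points on $\partial P$, called \emph{marks} and including all vertices, such that between two consecutive marks $\sigma$ is always $\top$ or has a fixed pivot. The marks and the open segments between them are called \emph{cells}.
\item[(T4)] Lowest common ancestors and level ancestors in a static tree, in constant time~\cite{lca,la}.
\end{itemize}

Tool (T2) also applies to the outside of a simple polygonal chain. We regard the chain as a polygon of zero thickness, enclose it in a large box, and join its leftmost and rightmost vertices to the box by horizontal segments. This gives two polygons, and a ray passes between them at most twice.

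We store a direction as a non-zero vector, up to positive scaling. The pivots on a route are consecutive ancestors in the shortest path tree rooted at $r$. Hence (T4) and an orientation test let us compare states and compute joins in constant time. We find $\sigma(z)$ with (T1). We find the hit edge of $s$ by shooting the ray of $s_\epsilon$ for an infinitesimal $\epsilon$, which only determines how ties in orientation tests are broken. So $\sigma(z)$ and $\Next(s)$ take $\Oh(\log n)$ time.

A \emph{cut} divides an interval of a route into a prefix and a suffix. It is described by a state and a bit that tells on which side this state lies.

\subsection{Greedy tree}

By Corollary~\ref{cor:greedy}, levels do not increase along a route. We group the states accordingly. The result is a counterpart of Suri's window partition for states.

\begin{definition}
Two states $s,t$ are in the same \emph{zone} if $\ell(s)=\ell(t)=\ell(s\vee t)$.
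\end{definition}

This is an equivalence relation. Indeed, $s\vee t$ and $t\vee t'$ both lie on the route of $t$, and the later of them is an upper bound for $s$ and $t'$. Note that comparable states of equal level are in the same zone.

\begin{lemma}\label{lem:zones}
There are at most $n+1$ zones, and the states with a given pivot lie in at most two of them. For a zone $C\ne\{\top\}$, the set $J_C$ of states of level $\ell(s)-1$ on the route of $s$ is the same for all $s\in C$. It contains $\Next(C)$ and lies in a single zone.
\end{lemma}
\begin{proof}
For $s=(a,u)$ we have $s\prec\sigma(a)\preceq\Next(s)$, so $\ell(s)$ is $\ell(\sigma(a))$ or $\ell(\sigma(a))+1$. States of the first kind are in the zone of $\sigma(a)$. States of the second kind are all in one zone, which we charge to $a$. Every zone other than $\{\top\}$ is charged, as we see by following a route until it leaves the zone.

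The routes of $s,t\in C$ coincide from $s\vee t\in C$ on, so they define the same set $J_C$. This set contains $\Next(s)$, and its states are comparable and have equal levels.
\end{proof}

The \emph{parent} $C^+$ of $C$ is the zone containing $J_C$, and $C^{++}$ denotes the grandparent. This defines the \emph{greedy tree}, in which the depth of a zone is the level of its states. We treat every zone as its own ancestor. Then
\begin{equation}\label{eq:anc}
s\preceq t\quad\Longrightarrow\quad\text{the zone of $t$ is an ancestor of the zone of $s$},
\end{equation}
because $\Next^{\ell(s)-\ell(t)}(s)$ and $t$ are comparable and have equal levels. Every pivot stores its zones and the cut between them, so we find the zone of a state in constant time.

Let $N(C)$ be the number of marks whose states lie in the subtree of $C$. The \emph{weight} $w(C)$ is $N(C)$ plus the number of zones in this subtree. The root has weight $\Oh(n)$.

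For a zone $C$ of depth at least 3, the \emph{step} of $C$ is the restriction of $\Next$ to $J_C$. It is a non-decreasing map
\[ g_C\colon J_C\to J_{C^+} \]
between linearly ordered sets, and it never takes the value $\top$. For $s\in C$ we have $\Next(s)\in J_C$, and the further states are obtained by applying $g_C,g_{C^+},g_{C^{++}},\ldots$ in turn.

\subsection{Representing one step}

For $s=(a,u)$ we have $x(s)\ne r$, as otherwise $\dout(a)=u$. Let $A(s)$ be the closed arc of $\partial P$ between $a$ and $x(s)$ that avoids $r$. The \emph{rank} $\rho(s)$ is the number of cells that meet $A(s)$.

\begin{lemma}\label{lem:rank}
Let $s\preceq t\ne\top$.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(a)] $A(s)\subseteq A(t)$, and $D(t)\cap\partial P\subseteq A(t)\subseteq D(\Next(t))$.
\item[(b)] If $\rho(s)=\rho(t)$, then $s$ and $t$ have the same pivot, and $x(s)$ and $x(t)$ lie in the same cell.
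\item[(c)] If $t\in J_C$, then $2N(C)-1\le\rho(t)\le 2N(C^{++})$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) For generic $t$, the arc $A(t)$ consists of the boundary points from which every path to $r$ meets $W(t)$. So by Lemma~\ref{lem:window} it contains every boundary point seen from $D(t)$. For other $t$ the same follows by taking the limit of the arcs $A(t_\epsilon)$. In particular, $A(t)$ contains $D(t)\cap\partial P$. It also contains both ends of $W(s)$, which are seen from $F(s)\subseteq D(t)$, and hence the whole of $A(s)$.

Now let $z\in A(t)$. Either $z$ is an end of $W(t)$, or it lies in $A(t_\epsilon)$ for all small $\epsilon$. In both cases $\pi(z,r)$ meets $W(t)$, so $z\in D(\Next(t))$ by~\eqref{eq:window}.

(b) Nested arcs of equal rank have their corresponding ends in the same cells. The pivot $b$ of $t$ is a cell by itself, so it is an end of $A(s)$. Let $s=(a,u)$. If $b=x(s)$, then $a$ sees $b$ in direction $u$. Since $b$ lies on $\pi(a,r)$, this gives $\dout(a)=u$, which is false. So $b=a$, and the other two ends share a cell.

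(c) By~(a), $A(t)$ contains all marks counted in $N(C)$. By~(a) and~\eqref{eq:anc}, all its marks are counted in $N(C^{++})$. Marks alternate with open cells and one end of $A(t)$ is a mark, so if $A(t)$ contains $\mu$ marks then $\rho(t)$ is $2\mu-1$ or $2\mu$.
\end{proof}

A \emph{piece} of a map on states is an interval of its domain on which the map has the form $(a,u)\mapsto(b,Mu)$, for fixed vertices $a,b$ and a fixed $2\times2$ matrix $M$. A map with constant value $(b,v)$ on states with pivot $a$ has this form. Indeed, there is a vector $h$ with $\langle h,u\rangle>0$ on $U_a$, and we take $Mu=\langle h,u\rangle v$.

\begin{lemma}\label{lem:explicit}
The domain of $g_C$ can be partitioned into $\Oh(w(C^{++})-w(C))$ pieces.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rank}, grouping by rank divides $J_C$ into at most $2(w(C^{++})-w(C))$ intervals. On each of them the pivot $a$ and the cell of $x(s)$ are fixed. We show that such an interval consists of at most two pieces.

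If the cell is a mark, the interval is a single state. Otherwise the cell lies inside the hit edge, on a line $\{y:\langle h,y-a\rangle=1\}$, and the states of its points have a fixed pivot $b$. For $s=(a,u)$ we have $\langle h,u\rangle>0$ and $x(s)=a+u/\langle h,u\rangle$. Hence
\[ \sigma(x(s))=(b,Mu),\qquad\text{where }Mu=\langle h,u\rangle(b-a)-u. \]
If $b$ is not a pivot on the route of $\sigma(a)$, then $g_C(s)=\sigma(a)\vee\sigma(b)$ is constant. Otherwise let $t$ be the first state with pivot $b$ on that route. Then $g_C(s)$ is the later of $t$ and $(b,Mu)$. By monotonicity, it equals $t$ on a prefix of the interval and $(b,Mu)$ on the rest.
\end{proof}

These bounds may sum to $\Theta(n^2)$ over all zones, so we need a second representation. We number the edges of $P$ along the boundary, starting from $r$. For every $j$ with $2^j<n$, we divide them into \emph{blocks} of $2^j$ consecutive edges, the last one possibly shorter, and build (T2) for the outside of each block. This takes $\Oh(n\log n)$ space, shared by all zones.

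\begin{lemma}\label{lem:sampled}
The domain of $g_C$ can be partitioned into $\Oh(w(C))$ intervals, each storing $\Oh(1)$ words, so that given $s$ and its interval we can compute $g_C(s)$ in $\Oh(1+\log(w(C^{++})/w(C)))$ time.
\end{lemma}
\begin{proof}
Let $K=\lceil w(C^{++})/w(C)\rceil$ and group the states of $J_C$ by $\lfloor\rho(s)/K\rfloor$. By Lemma~\ref{lem:rank}, this gives $\Oh(w(C))$ intervals. In each of them we choose a state $t$ and store the two cells that contain the ends of $A(t)$.

For $s$ in the same interval, the arcs $A(s)$ and $A(t)$ are nested and their ranks differ by less than $K$. So $x(s)$ is within $K$ cells of a stored cell. The hit edge of $s$ therefore belongs to one of $\Oh(1)$ known blocks with $\Oh(K)$ edges each. We shoot the ray of $s_\epsilon$ at each of these blocks and keep the nearest hit. This is the hit edge, because the ray meets no part of $\partial P$ before it. We then compute $x(s)$ and find its cell by binary search among $\Oh(K)$ candidates. The cell gives $\sigma(x(s))$, and one join with the stored state $\sigma(a)$, where $a$ is the pivot of $s$, gives $g_C(s)$. The total time is $\Oh(1+\log K)$.
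\end{proof}

\subsection{Internal and external zones}

We decompose the greedy tree into heavy paths, by connecting every zone with its child of the largest weight. A path to the root meets $\Oh(\log n)$ heavy paths. For a heavy path $H$, let $w(H)$ be the weight of its top zone. Then $\sum_H w(H)=\Oh(n\log n)$.

\begin{definition}
A zone $C$ of depth at least 3 is \emph{internal} if $C$, $C^+$ and $C^{++}$ lie on the same heavy path, and \emph{external} otherwise. The internal zones of one heavy path form a \emph{part}, and every external zone is a part by itself.
\end{definition}

A heavy path has at most two external zones, and its internal zones are its lowest ones. Thus a path to the root meets $\Oh(\log n)$ parts. We store the steps of external zones as in Lemma~\ref{lem:sampled}, in $\Oh(n\log n)$ total space.

Consider now the internal zones of a heavy path $H$. Let $\delta(C)$ be $w(C)$ minus the weight of the heavy child of $C$, if there is one. Thus $\sum_{C\in H}\delta(C)=w(H)$. For an internal zone $C$, let
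\[ \omega(C)=\delta(C)+\delta(C^+)+\delta(C^{++}). \]
These numbers sum to at most $3w(H)$, and $g_C$ has $\Oh(\omega(C))$ pieces by Lemma~\ref{lem:explicit}. We build a full binary tree whose leaves are the internal zones of $H$, the deepest one first, such that the leaf $C$ has depth
\begin{equation}\label{eq:depth}
\Oh\bigl(1+\log(w(H)/\omega(C))\bigr).
\end{equation}
Such a tree exists for any sequence of positive weights~\cite{gm}. Each node $v$ stores the composition $g_v$ of the steps in its subtree, as a sorted array of pieces. We regard an external zone as a tree with one leaf.

\begin{lemma}\label{lem:space}
All maps $g_v$ in the parts made of internal zones have $\Oh(n\log n)$ pieces in total.
\end{lemma}
\begin{proof}
The preimage of a cut under a non-decreasing map is a cut. To compose two maps, we take the cuts of the first one and the preimages of the cuts of the second one. On each resulting interval we multiply two matrices. So the number of pieces of $g_v$ is at most the sum of these numbers over its leaves. By~\eqref{eq:depth}, and since $\omega(C)$ is at least each of its three terms, $H$ contributes
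\[ \Oh\Bigl(\sum_{C\in H}\delta(C)\bigl(1+\log(w(H)/\delta(C))\bigr)\Bigr). \]

The weights count $\Oh(n)$ items, namely marks and zones. Fix an item, and let $H_1,\ldots,H_k$ be the heavy paths on the way from its zone to the root. On each $H_i$, the item is counted in $\delta(C_i)$ for exactly one zone $C_i$. We have $\delta(C_1)\ge1$, and $\delta(C_i)\ge w(H_{i-1})$ for $i>1$. Its contribution $\sum_i(1+\log(w(H_i)/\delta(C_i)))$ thus telescopes to $\Oh(\log n)$.
\end{proof}

\subsection{Jumping over the parts}

A separate binary search in every map would take $\Oh(\log^2 n)$ time per query. We avoid this with the following version of fractional cascading~\cite{cg}.

\begin{lemma}\label{lem:cascade}
Consider a directed acyclic graph of constant out-degree. Every vertex has a linearly ordered domain with some cuts. Every arc $e$ has a non-decreasing map $f_e$ from the domain of its source to the domain of its head, and a \emph{share} $p_e>0$. The shares of the arcs entering any vertex sum to at most 1.

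Then we can add cuts, at most doubling their total number, and store $\Oh(1)$ words per interval, so that the following holds. Given the interval containing $s$ and the value $f_e(s)$, we can find the interval containing $f_e(s)$ with $\Oh(1+\log(1/p_e))$ comparisons.
\end{lemma}
\begin{proof}
Process the vertices in reverse topological order. For an arc $e$ from $x$ to $y$, select every $\lceil2/p_e\rceil$-th of the final cuts of $y$, and add the preimages of the selected cuts to $x$. At most half as many cuts are selected at $y$, over all entering arcs, as $y$ has. So the added cuts are at most half of all final cuts.

Every final interval of $x$ is mapped between two consecutive selected cuts of $y$, where we count the ends of the domain as cuts. We store a pointer to this range, and search it by bisection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
For every node $v$ in the tree of a part, we create vertices $\entry(v)$ and $\exit(v)$. If the first and last leaves below $v$ are $C$ and $E$, their domains are $J_C$ and $J_{E^+}$, respectively. Initially, $\entry(v)$ is divided into the pieces of $g_v$, or into the intervals of Lemma~\ref{lem:sampled} for an external zone, and $\exit(v)$ has no cuts. There are three kinds of arcs.
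\begin{itemize}
\setlength{\itemsep}{0pt}
\item Every node $v$ has a \emph{shortcut} $\entry(v)\to\exit(v)$ with the map $g_v$.
\item A node $v$ with children $v_1,v_2$ has arcs $\entry(v)\to\entry(v_1)$, $\exit(v_1)\to\entry(v_2)$ and $\exit(v_2)\to\exit(v)$, with the identity map.
\item If $v$ is the root of a part with top zone $C$, and $C^+$ has depth at least 3, there is an arc from $\exit(v)$ to the entry of the leaf $C^+$, with the identity map.
\end{itemize}
Arcs of the first two kinds have share $1/2$, and an arc of the third kind has share $w(C)/(2w(C^+))$. An exit is entered by at most two arcs. An entry is entered by at most one arc of the second kind, and by arcs of the third kind of total share below $1/2$. So Lemma~\ref{lem:cascade} applies, and the space remains $\Oh(n\log n)$.

Given a state $s$ in a zone $C$ and $k\ge1$, we compute $\Next(s)\in J_C$ directly. It remains to apply the steps of $k-1$ consecutive zones, starting with $C$. They have depth at least 3 because $k<\ell(s)$. If $k>1$, we locate $\Next(s)$ in the entry of the leaf $C$ by binary search. Then we walk in the graph, keeping the current state and its interval.

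In every part but the last, we climb from the initial leaf to the exit of the root, using the shortcuts of that leaf and of the right siblings on the way. The number of arcs is proportional to the depth of the leaf, plus one. In the last part we climb to the lowest common ancestor of the initial and final leaves, and then descend using the shortcuts of left children. Thus the first and the last part need $\Oh(\log n)$ arcs.

Any other part made of internal zones of a heavy path $H$ is entered at a leaf $E$ from the top of the previous heavy path $H'$. Hence $\omega(E)\ge\delta(E)\ge w(H')$, and by~\eqref{eq:depth} we use $\Oh(1+\log(w(H)/w(H')))$ arcs in it. These bounds telescope, so the whole walk has $\Oh(\log n)$ arcs.

Every arc takes constant time, with two exceptions. Leaving a part with top zone $E$ adds $\Oh(\log(w(E^+)/w(E)))$. Evaluating the step of an external zone $E$ adds $\Oh(\log(w(E^{++})/w(E)))$. All these zones lie on one path to the root, so both sums telescope to $\Oh(\log n)$.

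To list the intermediate states, we use only the shortcuts of leaves. Any other shortcut is replaced by a traversal of its subtree, which takes time proportional to the number of its leaves. This adds $\Oh(k)$ time.
\end{proof}

\subsection{Answering a query}\label{sec:query}

\begin{lemma}\label{lem:close}
If $\sigma(y)$ and $\sigma(z)$ are in the same zone, then $L(y,z)\le3$.
\end{lemma}
\begin{proof}
If the zone is $\{\top\}$, both points see $r$. Otherwise let $t=\sigma(y)\vee\sigma(z)$. The point $y\in D(t)$ sees a point with state $\Next(\sigma(y))$. This state has a smaller level than $t$, so that point is outside $D(t)$. By Lemma~\ref{lem:tail}, $y$ sees a point of the segment $\overline F(t)$. The same holds for $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $p$ and $q$, we compute $\sigma(p)$ and $\sigma(q)$, and the lowest common ancestor $Z$ of their zones. Let $m$ be the depth of $Z$, and let
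\[ i=\max(0,\ell(\sigma(p))-m-2),\qquad j=\max(0,\ell(\sigma(q))-m-2). \]

If $i=0$, we set $p'=p$. Otherwise write $s_k=\Next^k(\sigma(p))$. We find $s_{i-1}$ and $s_i$ by Theorem~\ref{thm:jump}, and let $p'\in F(s_i)$ be the bend after $s_{i-1}$. The zone of $s_{i+1}$ has depth $m+1$, so it is not an ancestor of the zone of $\sigma(q)$. By~\eqref{eq:anc}, $q\notin D(s_{i+1})$. Hence Lemma~\ref{lem:target} applies to each of $s_0,\ldots,s_{i-1}$, and $L(p,q)=i+L(p',q)$.

The zones of $\sigma(p')$ and $\sigma(q)$ still have the lowest common ancestor $Z$. So the same argument, with $p'$ as the other point, gives a point $q'$ such that
\[ L(p,q)=i+L(p',q')+j. \]

The zones of $\sigma(p')$ and $\sigma(q')$ are at most two levels below $Z$. By~\eqref{eq:window}, each of $p'$ and $q'$ reaches a point with state in $Z$ using at most two links. Lemma~\ref{lem:close} now gives $L(p',q')\le7$. We compute $L(p',q')$ and a corresponding path in $\Oh(\log n)$ time with the direct algorithm of Appendix~\ref{app:direct}.

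To report the whole path, we list the states of both runs and connect the consecutive bends. The total space is $\Oh(n\log n)$, and the preprocessing time is proved in Appendix~\ref{app:build}.
\end{proof}

\appendix

\section{An algorithm with $\Oh(\log n)$ time per link}\label{app:direct}

This appendix implements the greedy algorithm for a target given at query time.

\begin{theorem}\label{thm:direct}
There is a structure of size $\Oh(n\log n)$, built in $\Oh(n\log^2 n)$ time, that returns a minimum-link path between distinct points $p,q\in P$ in $\Oh(L(p,q)\log n)$ time.
\end{theorem}

We first add random access to (T1), using a balanced decomposition as in~\cite{gh}.

\begin{lemma}\label{lem:access}
Within the same space and preprocessing bounds, given $y,z\in P$ we can spend $\Oh(\log n)$ time to count the turns of $\pi(y,z)$, and then return its $k$-th turn in constant time for any $k$.
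\end{lemma}
\begin{proof}
Split $P$ recursively by diagonals into triangles, with recursion depth $\Oh(\log n)$~\cite{chazelle}. For every subpolygon $Q$ with splitting diagonal $e_1e_2$, store the two shortest path trees from $e_1$ and $e_2$ to the vertices of $Q$, together with (T4). Shortest paths between vertices of $Q$ stay in $Q$.

Use (T1) to find the first and the last turn $v,v'$ of $\pi(y,z)$, if there are any. As no three vertices are collinear, the turns of $\pi(y,z)$ are exactly the vertices of $P$ on $\pi(v,v')$. Descend in the recursion while $v$ and $v'$ are strictly on the same side of the diagonal. The side of a vertex is determined by its index on $\partial P$. If we reach a triangle, $\pi(v,v')$ has at most one edge. If $v$ or $v'$ is an end of the diagonal, $\pi(v,v')$ is a path in a stored tree.

Otherwise $\pi(v,v')$ meets the diagonal $e_1e_2$. By binary search in the tree returned by (T1), find its first vertex $c'$ that is strictly on the side of $v'$, and the preceding vertex $c$. By the funnel property~\cite{lp}, every vertex of $P$ on a shortest path from $v$ to a point of $e_1e_2$ lies on $\pi(v,e_1)$ or on $\pi(v,e_2)$. So $c$ is an ancestor of $v$ in one of the two stored trees, and likewise $c'$ is an ancestor of $v'$. Thus $\pi(v,v')$ consists of two vertical paths in stored trees and the edge $cc'$. Depths give the number of its vertices, and level ancestors give access to them.
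\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:direct}]
Apply Section~\ref{sec:greedy} with the target $q$. We compute $\sigma(p)$ with (T1) and iterate $\Next$ until we reach $\top$. By Corollary~\ref{cor:greedy}, this takes $L(p,q)-1$ iterations, and the bends form an optimal path.

For $s=(a,u)$, we find $\dout(a)$ with (T1) and $x(s)$ with (T2). The pivot of $\sigma(a)\vee\sigma(x(s))$ is the first vertex at which both $\pi(a,q)$ and $\pi(x(s),q)$ turn. The common turns form a suffix of both sequences of turns, so by Lemma~\ref{lem:access} a binary search finds this vertex in $\Oh(\log n)$ time. We take the later of the two directions in which the paths arrive at it. If there is no common turn, the join is $\top$.
\end{proof}

\section{Building the structure}\label{app:build}

The tools (T1)--(T4) and the structures for the blocks take $\Oh(n\log^2 n)$ time to build. Everything else reduces to finding cuts, for which we use parametric search~\cite{megiddo}. We consider predicates that are false on a prefix of a route and true on the rest. We regard them as true at $\top$. Call such a predicate \emph{simple} if, for $s\ne\top$, it compares $\rho(s)$ with a given number, or compares $\Next(s)$ with a cut that can be looked up from its pivot.

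\begin{lemma}\label{lem:cut}
The cut defined by a simple predicate on the route of a given state can be found in $\Oh(\log^2 n)$ time.
\end{lemma}
\begin{proof}
One evaluation of the predicate takes $\Oh(\log n)$ time. We first run a binary search over the pivots of the route, accessing them by level ancestors and testing the first state at each of them. Unless the predicate is always true, this gives an open arc of directions at one pivot $a$, such that the predicate is false before the arc and true after it.

Consider the evaluation at $(a,u)$ for an unknown $u$ in the arc. The walk in (T2), and the search among the marks on the hit edge, only ask on which side of the ray a fixed point lies. The join and the final comparison test a vector $Mu$ against a fixed direction, as in Lemma~\ref{lem:explicit}. So there are $\Oh(\log n)$ tests depending on $u$, and each asks for the sign of a linear form in $u$.

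We simulate this evaluation. If a non-zero form vanishes inside the current arc, we evaluate the predicate at that direction and shrink the arc, preserving the property above. Then the sign of the form is constant on the arc. At the end, the predicate has a known constant value on the arc, which tells us at which end the cut lies.
\end{proof}

We compute the zones by processing the shortest path tree from $r$ downwards. At a pivot $a$, the zone of $\sigma(a)$ is already known. If $\sigma(a)=\top$, all states with pivot $a$ form a new child of the root. Otherwise, such a state $s$ is in the zone of $\sigma(a)$ if and only if $\ell(\Next(s))<\ell(\sigma(a))$. This is a simple predicate, because the levels at all later pivots of the route are known. The remaining states with pivot $a$, if any, start a new child of that zone. We then compute the weights, the heavy paths and the trees of the parts in $\Oh(n\log n)$ time.

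Lemma~\ref{lem:cut} gives the cuts needed in Lemmas~\ref{lem:explicit} and~\ref{lem:sampled}, and the preimages of cuts under the steps of external zones. The data stored with an interval is obtained by evaluating one of its states. The preimage of a cut under a map stored as an array of pieces takes $\Oh(\log n)$ time, by a binary search over the pieces followed by solving a linear equation. This suffices for the compositions in Lemma~\ref{lem:space} and for the remaining cuts in Lemma~\ref{lem:cascade}.

We create $\Oh(n\log n)$ cuts in total, each in $\Oh(\log^2 n)$ time. So the whole structure is built in $\Oh(n\log^3 n)$ time.

\end{document}
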